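\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Abelian varieties not determined by their torsion fields]
{Counting the simple abelian varieties over finite fields that are not determined by their torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

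\begin{abstract}
Kowalski proved that almost all abelian varieties of dimension $g$ over a large finite field $\Fp_q$ are determined up to isogeny by their torsion fields. For every sufficiently large $g$ we give an asymptotic formula for the number of simple exceptions. The exponent of $q$ is $\frac12\lfloor g^2/4\rfloor$, against $g(g+1)/4$ for all isogeny classes, and almost all exceptions come from an imaginary quadratic field. We also find the exponent for ordinary principally polarized varieties. For all $g\geq 3$ we obtain the exact rate of convergence in Kowalski's theorem for isogeny classes, and a zero-one law in each non-supersingular Newton stratum.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A $q$-Weil number is an algebraic integer $\pi$ whose conjugates all have modulus $\sqrt q$. These conjugates generate a multiplicative group $\Phi_\pi$. We call $\pi$ \emph{exceptional} if $\Phi_\pi$ contains a $q$-Weil number which is not a conjugate of $\pi$. Our aim is to count such numbers.

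The question comes from torsion fields. Two abelian varieties $A$, $B$ over $\Fp_q$ are \emph{isokummerian} if $\Fp_q(A[n])=\Fp_q(B[n])$ for all $n$ prime to some fixed integer. By~\cite[Th. 3.4]{K1}, this happens exactly when their Frobenius eigenvalues generate the same group. Say that $A$ is \emph{determined by its torsion fields} if every variety isokummerian to $A$ is isogenous to a power of $A$. For varieties of dimension $g$ over $\Fp_q$ we write:
\begin{itemize}
\item $\mathcal{A}_g(q)$ for the set of isogeny classes, and $A_g(q)$ for the set of isomorphism classes of principally polarized varieties;
\item $\mathcal{I}_g(q)$ and $I_g(q)$ for the subsets of those determined by their torsion fields;
\item $\Ex_g(q)$ for the set of simple classes in $\mathcal{A}_g(q)-\mathcal{I}_g(q)$;
\item $E_g^{\mathrm{ord}}(q)$ for the set of simple ordinary classes in $A_g(q)-I_g(q)$.
\end{itemize}

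Kowalski~\cite[Th. 1.1]{K2} proved that $|I_g(q^n)|/|A_g(q^n)|$ and $|\mathcal{I}_g(q^n)|/|\mathcal{A}_g(q^n)|$ tend to $1$ with $n$. His proof discards the varieties which are not ordinary, or whose Frobenius has Galois group smaller than the group $W_{2g}$ of signed permutations of $g$ letters. For the second condition the large sieve saves a factor $q^{-1/4}\log q$ on isogeny classes (\cite[\S4]{K2}; see also~\cite[Prop. 2.14]{MY}), and a factor $q^{-\gamma}\log q$, with $\gamma$ of order $g^{-2}$, on isomorphism classes when $p>2g+1$~\cite{K3}. Sharp results on Galois groups are known for the related family of reciprocal polynomials of bounded height~\cite{ABO}.

A non-simple variety is never determined by its torsion fields: if $B$ is a proper non-zero subvariety of $A$, then $A\times B$ is isokummerian to $A$. So the real problem concerns simple varieties. Let $\pi$ have degree $2g$. We say that $\pi$, or the corresponding isogeny class, is \emph{of unitary type} if $\Qq(\pi)$ contains an imaginary quadratic field $k$ such that
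\begin{equation}\label{eq-alpha}
\alpha=q^{-\lfloor g/2\rfloor}N_{\Qq(\pi)/k}(\pi)
\end{equation}
is an algebraic integer different from $1$. Then $\Phi_\pi$ contains the $q$-Weil number $\alpha$ if $g$ is odd, and the $q$-Weil number $\alpha\pi$ if $g$ is even. This construction accounts for almost all simple exceptions.

\begin{theorem}\label{th-main}
There are absolute constants $g_0$ and $C$ with the following properties. Fix $g\geq g_0$, put $\delta_g=\frac12\lfloor g^2/4\rfloor$, and let $q\to\infty$ through prime powers.

\emph{(1)} All but $O(q^{g^2/12+Cg})$ classes in $\Ex_g(q)$ are of unitary type, and
$$
|\Ex_g(q)|=(c_g(q)+o(1))\,q^{\delta_g},
$$
where $c_g(q)$ is the explicit series~\eqref{eq-const}. It is bounded above, and it is bounded away from $0$ if $g$ is even or if $p$ is fixed.

\emph{(2)} We have
$$
|E_g^{\mathrm{ord}}(q)|\leq q^{g(g+1)/4+\delta_g+o(1)},
$$
with equality if $g$ is even or if $p$ is fixed.
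\end{theorem}

For comparison, $|\mathcal{A}_g(q)|\asymp q^{g(g+1)/4}$ by~\cite[Th. 1.1]{DH}, and $|A_g(q)|\asymp q^{g(g+1)/2}$. In both parts the saving is therefore $q^{-g^2/8+O(g)}$. Part~(1) includes all Newton polygons. We complement the theorem by two statements which also hold in small dimension.

\begin{theorem}\label{th-all}
Let $g\geq 3$.

\emph{(1)} We have $1-|\mathcal{I}_g(q)|/|\mathcal{A}_g(q)|\asymp q^{-(g-1)/2}$.

\emph{(2)} Let $\xi$ be a symmetric Newton polygon with slopes $\lambda_1\leq\cdots\leq\lambda_{2g}$, not all equal to $1/2$. Let $A_\xi(q)\subset A_g(q)$ be the set of classes with polygon $\xi$. Then
$$
\lim_{n\to\infty}\frac{|I_g(q^n)\cap A_\xi(q^n)|}{|A_\xi(q^n)|}=
\begin{cases}1&\text{if }\lambda_1+\lambda_2+\lambda_3<1,\\
0&\text{otherwise.}\end{cases}
$$
\end{theorem}

The constant $g_0$ is effective but large, and we have not found its best value. Some restriction is needed, since Theorem~\ref{th-main}~(1) fails for $g=3$ (Remark~\ref{rm-three}). We have not been able to remove the ordinarity condition in Theorem~\ref{th-main}~(2).

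\medskip
\textbf{Notation.} We put $H=\sqrt q$. We fix $\bar\Qq\subset\Cc$ and a valuation $v$ of $\bar\Qq$ above $p$ with $v(q)=1$. The \emph{size} of an algebraic number is the largest modulus of its conjugates. The \emph{group} of a field extension is the Galois group of its Galois closure, and $\Alt_e$ is the alternating group. Constants implied by $\ll$, $\asymp$ and $O$ may depend on $g$ and $\eps$, except that those in exponents, such as $O(g)$, are absolute.

\section{Constraints on an exceptional Weil number}

By Honda--Tate theory~\cite{T}, simple isogeny classes correspond to conjugacy classes of $q$-Weil numbers $\pi$, and the characteristic polynomial of Frobenius is a power of the minimal polynomial $f$ of $\pi$. If $\pi$ is not real and has degree $2g$, the dimension is $g$ if and only if
\begin{equation}\label{eq-HT}
v(\phi(0))\in\Zz\quad\text{for every monic factor $\phi\in\Qq_p[X]$ of $f$.}
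\end{equation}
A simple variety $A$ fails to be determined by its torsion fields exactly when its Frobenius $\pi$ is exceptional. Indeed, a further Weil number in $\Phi_\pi$ gives a simple variety $B$, not isogenous to $A$, with $A\times B$ isokummerian to $A$. If there is none, every simple factor of a variety isokummerian to $A$ is isogenous to $A$.

Let $\pi$ have degree $2g$, with $g\geq3$. Put $K=\Qq(\pi)$, $\beta=\pi+\bar\pi$ and $K^+=\Qq(\beta)$, and let $G$, $G^+$ be the groups of $K$, $K^+$ over $\Qq$. Choose conjugates $\pi_1,\ldots,\pi_g$ of $\pi$, one from each complex conjugate pair. The group $G$ acts faithfully on $V=\Rr^g$ by signed permutations: $\sigma e_i=e_j$ if $\sigma\pi_i=\pi_j$, and $\sigma e_i=-e_j$ if $\sigma\pi_i=\bar\pi_j$. Complex conjugation acts by $-1$. Define $s\in[-1,1]^g$ by
$$
s_i=1-2v(\pi_i).
$$
This way of combining the Galois group and the slopes is familiar from the study of angle ranks and Tate classes~\cite{DKZ,AFV}, where norms like~\eqref{eq-alpha} also occur~\cite{Z}.

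The elements of $\Phi_\pi$ of modulus $H$ are the numbers
$$
\alpha_n=H\prod_i(\pi_i/H)^{n_i},\qquad n\in\Zz^g,\quad \textstyle\sum n_i\text{ odd}.
$$
They satisfy $\sigma\alpha_n=\alpha_{\sigma n}$ and $2v(\alpha_n)=1-\langle n,s\rangle$, and they are units away from $p$. So $\alpha_n$ is a $q$-Weil number if and only if
\begin{equation}\label{eq-int}
|\langle\sigma n,s\rangle|\leq1\quad\text{for all }\sigma\in G.
\end{equation}

When an imaginary quadratic field $k\subset K$ is given, we take for $\pi_1,\ldots,\pi_g$ the conjugates of $\pi$ over $k$, numbered so that $s_1\geq\cdots\geq s_g$. We shall need the following condition:
\begin{itemize}
\item[(U)] $K$ contains an imaginary quadratic field $k$, the group of $K/k$ contains $\Alt_g$, and $s_2-s_{g-1}>1$.
\end{itemize}

\begin{lemma}\label{lm-crit}
Let $\pi$ be exceptional.

\emph{(1)} If $V$ is irreducible over $\Rr$, then $\sum s_i^2\leq g/3$.

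\emph{(2)} Suppose that $G=W_{2g}$, or that $g\geq5$, $G^+\supset\Alt_g$ and $G$ contains all even sign changes. Then the three largest $|s_i|$ have sum at most $1$.

\emph{(3)} If $g\geq6$ and $\pi$ satisfies \emph{(U)} and~\eqref{eq-HT}, then $\pi$ is of unitary type.
\end{lemma}

\begin{proof}
Choose $n$ satisfying~\eqref{eq-int} with $\alpha_n$ not conjugate to $\pi$. Then $n\neq\pm e_i$, so $\sum n_i^2\geq\sum|n_i|\geq3$.

(1) The symmetric matrix $Q=|G|^{-1}\sum_\sigma(\sigma s)\,{}^t(\sigma s)$ commutes with $G$. Its eigenspaces are stable, so it is the scalar $\sum s_i^2/g$. But ${}^tnQn\leq1$ by~\eqref{eq-int}.

(2) Let $S$ be the sum in question. By $3$-transitivity we may assume that the three largest $|n_i|$ occupy, in order, the positions of the three largest $|s_i|$. Their partial sums are at least $1$, $2$, $3$, so $\sum|n_is_i|\geq S$. If $G=W_{2g}$, or if some $n_i$ vanishes, we can make all $n_is_i$ non-negative. Otherwise we can do so for all but the smallest in modulus. Then $\langle n,s\rangle$ is at least the sum of the $g-2$ largest $|n_is_i|$, which is at least $S$ because all $|n_i|\geq1$. In each case $S\leq1$.

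(3) By $4$-transitivity we may assume that $n_1\geq n_2\geq n_i\geq n_{g-1}\geq n_g$ for $2<i<g-1$. Apply~\eqref{eq-int} to the identity and to $(1,g)(2,g-1)$, and subtract:
$$
(n_1-n_g)(s_1-s_g)+(n_2-n_{g-1})(s_2-s_{g-1})\leq2.
$$
Hence $n_2=n_{g-1}$ and $n_1-n_g\leq1$. With $\mathbf 1=(1,\ldots,1)$, we get $n=c\mathbf 1$ or $n=c\mathbf 1\pm e_i$, for an integer $c\neq0$. Put $\Sigma=\sum s_i$. In the first case $g$ is odd and $|\Sigma|\leq1$. In the second, $|c\Sigma\pm s_j|\leq1$ for all $j$, and $s_1>0>s_g$ gives $|\Sigma|<1$.

If $g$ is odd, the number $\alpha=\alpha_{\mathbf 1}$ of~\eqref{eq-alpha} is therefore a $q$-Weil number. Let $g$ be even. We have $\Sigma=g-2v(N_{K/k}\pi)$. This is an integer by~\eqref{eq-HT} if $p$ splits in $k$, and it is zero otherwise. So $\Sigma=0$, and $\alpha$ is a unit. Finally $\alpha\neq1$, because $\alpha_n=\alpha^c\alpha_{\pm e_i}$ is not conjugate to $\pi$.
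\end{proof}

\begin{remark}\label{rm-conv}
Conversely, suppose that the three largest $|s_i|$ have sum at most $1$ and that $Gs$ spans $V$. Then $\pi$ is exceptional. Indeed $e_1+e_2+e_3$ satisfies~\eqref{eq-int}, and $n\mapsto\alpha_n$ is injective because the valuations of the conjugates of $\alpha_n$ determine $n$.
\end{remark}

\section{Counting exceptional Weil numbers}

We call a set \emph{negligible} if it has $\ll H^{g^2/6+O(g)}$ elements. This section proves the following statement, which does not assume~\eqref{eq-HT}.

\begin{proposition}\label{pr-main}
Let $g\geq20$. The exceptional $q$-Weil numbers of degree $2g$ which do not satisfy \emph{(U)} form a negligible set.
\end{proposition}

Two kinds of data can be fixed at no cost. First, there are $\ll(\log q)^g\ll H$ possible vectors $s$. Second, only $\ll H^{O(g)}$ fields of degree at most $4$ occur as subfields of some $K$. Indeed such a subfield is generated by at most two coefficients of the minimal polynomial of $\pi$ over it, and these are integers of degree at most $4$ and size $\ll H^{2g}$.

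We write monic polynomials of degree $e$ as $\sum(-1)^jc_jX^{e-j}$. All degrees below are bounded in terms of $g$.

\begin{lemma}\label{lm-count}
Let $F$ be a number field of degree $m$, and let $\iota$ run over its embeddings. The following bounds are uniform in $F$.

\emph{(1)} The number of $x\in\Oo_F$ of size at most $X$ with $v(\iota x)\geq t_\iota$ for all $\iota$ is $\ll1+X^mq^{-\sum t_\iota}$.

\emph{(2)} Let $a>0$. There are $\ll H^{ame(e+1)/2}$ algebraic integers of degree $e$ over $F$ and size $\ll H^a$. Given $w_{\iota,1}\geq\cdots\geq w_{\iota,e}\geq0$, those whose conjugates above each $\iota$, suitably numbered, have valuations at least $(a-w_{\iota,j})/2$ number $\ll H^\omega$, where
$$
\omega=\sum_{\iota,j}(e+1-j)w_{\iota,j}\leq\Bigl(\frac{me(e+1)^2}{3}\sum_{\iota,j}w_{\iota,j}^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
In (1), the difference of two distinct elements has norm of absolute value at least $q^{\sum t_\iota}$. So the elements are $q^{\sum t_\iota/m}$-separated in $F\otimes\Rr$, and a packing argument applies. In (2), part (1) shows that the coefficient $c_i$ of the minimal polynomial over $F$ takes $\ll H^{\sum_\iota\sum_{j\leq i}w_{\iota,j}}$ values. Multiply over $i$ and use Cauchy's inequality. The first assertion of (2) is the case $w_{\iota,j}=a$.
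\end{proof}

We shall apply this using the inequality $v(\pi_i+\bar\pi_i)\geq(1-|s_i|)/2$.

\begin{lemma}\label{lm-cm}
Let $m\in\{1,2\}$. The number of $q$-Weil numbers of degree $2g$ such that $K$ contains a CM field of degree $2m$ is $\ll H^{g^2/(4m)+O(g)}$. For $m=1$, those with $s_2-s_{g-1}\leq1$ number $\ll H^{g^2/8+O(g)}$.
\end{lemma}

\begin{proof}
Fix the subfield and $s$. The minimal polynomial of $\pi$ over the subfield has degree $e=g/m$ and satisfies $c_{e-j}=c_e\bar c_j/q^j$. It is determined by $c_e$ and the $c_j$ with $j\leq e/2$, and $c_j$ takes $\ll H^{2mj}$ values. This gives the first bound. In the second case, for $j\leq g/2$,
$$
2v(c_j)\geq j-\sum_{i\leq j}s_i,\qquad 2v(\bar c_j)\geq j+\sum_{i\leq j}s_{g+1-i}.
$$
The right sides have sum at least $j-1$. By Lemma~\ref{lm-count}~(1), $c_j$ takes $\ll H^{j+1}$ values.
\end{proof}

The next lemma deals with small Galois groups. Invariants of low degree are used to count number fields in~\cite{EV,L}, and relations of low degree in~\cite{Co}. Here we cannot choose a generic element of the field. Instead, positivity lets us recover the relations from the invariants.

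\begin{lemma}\label{lm-small}
For integers $a,e\geq1$ and $X\geq1$, there are $\ll_{a,e}X^{3ae}$ totally real algebraic integers of degree $e$ and size at most $X$ whose Galois group has order less than $2^a$.
\end{lemma}

\begin{proof}
We use twice the fact that an affine variety of dimension $d$ and bounded degree has $O(Y^d)$ integer points with coordinates at most $Y$.

Let $x\in\Rr^e$ be the vector of conjugates, and fix the Galois group $\Gamma$ as a permutation group of the coordinates. Let $I$ be the polynomial map with coordinates $\sum_{\gamma\in\Gamma}M\circ\gamma$, where $M$ runs over monomials of degree at most $2a$. Then $I(x)$ is an integer point with coordinates $\ll X^{2a}$ on the closure of $I(\Cc^e)$. So it takes $\ll X^{2ae}$ values.

Fix $I(x)$. It determines the quadratic form $R\mapsto\sum_\gamma R(\gamma x)^2$ on real polynomials of degree at most $a$. Since $x$ is real, the kernel $J$ of this form consists of the polynomials vanishing on $\Gamma x$. It has codimension at most $|\Gamma|$. Let $Z\subset\Cc^e$ be the zero set of $J$; it contains $x$ and has bounded degree. If $\dim Z\geq a$, some $a$ coordinates are algebraically independent on a component of $Z$. The $\binom{2a}{a}\geq2^a$ monomials of degree at most $a$ in them are then independent modulo $J$, which is impossible. So $\dim Z<a$. The minimal polynomial gives an integer point with coordinates $\ll X^e$ on the image of $Z$ by the elementary symmetric functions. There are $\ll X^{ae}$ such points.
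\end{proof}

A primitive group of degree $e$ not containing $\Alt_e$ has order less than $50e^{\sqrt e}$~\cite[Cor. 1.1]{M}. We call a group \emph{small} if its order is at most $2(50g^{\sqrt g})^2$. By Lemma~\ref{lm-small}, the totally real integers of degree at most $g$ and size $\ll H^2$ with small group number $\ll H^{O(g^{3/2}\log g)}$. They form a negligible set.

\begin{lemma}\label{lm-quad}
Let $F_0\subset F\subset M$ be number fields with $[M:F]=2$ and $e=[F:F_0]\geq8$, such that the group of $F/F_0$ contains $\Alt_e$. Then either the group $\Gamma\subset W_{2e}$ of $M/F_0$ contains all even sign changes, or $M=FE$ with $[E:F_0]=2$.
\end{lemma}

\begin{proof}
Let $N\subset\Fp_2^e$ be the group of sign changes in $\Gamma$. Suppose it contains a non-constant vector. Adding its image by a suitable $3$-cycle gives a vector of weight $2$, so $N$ contains all vectors of even weight.

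Otherwise $N\subset\{\pm1\}$, and the preimage of $\Alt_e$ is a central extension by $N$. The stabilizer of an embedding of $M$ splits it over $\Alt_{e-1}$. In the only non-split double cover of $\Alt_e$, double transpositions lift to elements of order $4$ (Schur). So the extension is $N\times D$, where $D\simeq\Alt_e$ is its derived group and is normal in $\Gamma$. As $\Alt_{e-1}$ is perfect, the stabilizer in $D$ of an embedding of $F$ fixes both of its extensions to $M$. Thus $D$ has two orbits on the $F_0$-embeddings of $M$, each meeting every pair once. These two blocks define $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-main}]
We argue according to the subfields of $K^+$. Note that $\beta$ determines $\pi$ up to complex conjugation.

\smallskip
\emph{Case 1: $K^+$ has no subfield other than $\Qq$ and itself.} Here we only need $g\geq8$. The group $G^+$ is primitive, so after discarding small groups it contains $\Alt_g$. Suppose $G$ contains the even sign changes. By Lemma~\ref{lm-crit}~(2), the $j$ largest $|s_i|$ have sum at most $\max(1,j/3)$. By Lemma~\ref{lm-count}~(2), these $\beta$ are negligible. Otherwise Lemma~\ref{lm-quad} gives $K=K^+k$ with $k$ imaginary quadratic, and $K/k$ has group $G^+$. By Lemma~\ref{lm-cm}, (U) holds outside a negligible set. The same lemma shows that
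\begin{equation}\label{eq-case1}
\text{the number of all exceptional $\pi$ in Case 1 is }\ll H^{g^2/4+O(g)}.
\end{equation}

\smallskip
\emph{Case 2: $K^+$ has a subfield $F$ of degree $m$, with $3\leq m\leq g/3$.} Let $b=g/m$. The coefficients $c_1,\ldots,c_b$ of the minimal polynomial of $\beta$ over $F$ generate $F$. Let $d_j$ be the degree of $c_j$ over $\Qq(c_1,\ldots,c_{j-1})$, so that $\sum(d_j-1)\leq m-1$. Given the preceding coefficients, $c_j$ takes $\ll H^{jm(d_j+1)/2}$ values. The sum of the exponents is at most
$$
\frac{mb(b+1)}2+\frac{bm(m-1)}2=\frac{g(b+m)}2\leq\frac{g^2}6+\frac{3g}2.
$$
So this case is negligible. From now on every subfield of $K^+$ has degree $1$, $2$, $g/2$ or $g$, and $g$ is even. We put $m=g/2$. When $K^+$ has a subfield $F$ of degree $m$, we denote by $\beta'$ the conjugate of $\beta$ over $F$, and put $t=\beta+\beta'$ and $c=\beta\beta'$. Thus $F=\Qq(t,c)$.

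\smallskip
\emph{Case 3: such an $F$ exists, and either $t\notin\Zz$ or $K^+$ has a quadratic subfield $F_0$.} If $t\notin\Zz$, its degree $d$ is $2$ or $m$. Choosing $t$ and then $c$ gives the exponent
$$
\frac{d(d+1)}2+m\Bigl(\frac md+1\Bigr)=\frac{g^2}8+O(g).
$$
If $t\in\Zz$, fix $t$ and $F_0$. The non-trivial automorphism $\tau$ of $K^+/F$ preserves $F_0$ and changes the sign of $2\beta-t$. The minimal polynomial of $2\beta-t$ over $F_0$, of degree $m$, therefore satisfies $\tau c_j=(-1)^jc_j$. If $\tau$ is trivial on $F_0$, the odd coefficients vanish and the even ones take $\ll H^{2j}$ values. If not, each $c_j$ takes $\ll H^j$ values. Both possibilities give $\ll H^{g^2/8+O(g)}$.

\smallskip
\emph{Case 4: $K^+$ has a quadratic subfield $F_0$, but no subfield of degree $m$.} The group of $K^+/F_0$ is primitive. We may assume that it contains $\Alt_m$, since otherwise $G^+$ is small. By Lemma~\ref{lm-cm} we may assume that $K$ has no quartic CM subfield. By Lemma~\ref{lm-quad}, the group of $K/F_0$ then contains the even sign changes.

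Let $G_0\subset G$ be the subgroup fixing $F_0$. The two embeddings of $F_0$ give a decomposition $V=V_1\oplus V_2$, whose summands are exchanged by $G$. Each is irreducible under $G_0$, since the even sign changes act on its coordinate axes by distinct characters and the axes are permuted transitively.

We claim that $V_1\not\simeq V_2$. Otherwise $G_0$ acts faithfully on $V_1$, so $|G_0|\leq2^mm!<|\Alt_m|^2$. The derived group $D$ of the image of $G_0$ in $G^+$ is then a proper subgroup of $\Alt_m\times\Alt_m$ surjecting on both factors. By Goursat's lemma it is the graph of an automorphism, which is induced by a permutation because $m>6$. So equality of stabilizers in $D$ divides the $g$ embeddings of $K^+$ into pairs. As $D$ is normal in $G^+$, these pairs define a subfield of degree $m$, a contradiction.

Hence $V$ is irreducible under $G$, and $\sum s_i^2\leq g/3$. Lemma~\ref{lm-count}~(2), applied to $\beta$ over $F_0$, gives the exponent
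\begin{equation}\label{eq-sixth}
\Bigl(\frac{2m(m+1)^2}3\cdot\frac g3\Bigr)^{1/2}=\frac{g^2}6+O(g).
\end{equation}

\smallskip
\emph{Case 5: $K^+$ has a subfield $F$ of degree $m$ with $t\in\Zz$, and no quadratic subfield.} Fix $t$; it remains to count $c$. The group of $F=\Qq(c)$ is primitive, and we may assume that it contains $\Alt_m$. The embeddings of $F$ decompose $V$ into coordinate planes $V_1,\ldots,V_m$. If $V_a$ is spanned by $e_i$ and $e_j$, the corresponding conjugate of $c$ has valuation at least $(2-w_a)/2$, where $w_a=|s_i|+|s_j|$. If $V$ is irreducible then $\sum w_a^2\leq2g/3$, and Lemma~\ref{lm-count}~(2) again gives the exponent~\eqref{eq-sixth}. So assume that $V$ is reducible.

Let $G_a$ be the stabilizer of $V_a$. We claim that $V_a$ is reducible under $G_a$. Suppose not, and take a non-scalar symmetric matrix commuting with $G$. Its diagonal blocks are equal scalars. By $2$-transitivity all its other blocks are non-zero. For $a\neq b$, the subgroup $G_a\cap G_b$ is maximal in $G_a$, of index $m-1>8$. The image of $G_a$ in $GL(V_a)$ has order at most $8$, so $G_a\cap G_b$ has the same image. The non-zero blocks are thus isomorphisms $V_a\simeq V_b$ of $(G_a\cap G_b)$-modules. It follows that $\bigcap G_a$ acts faithfully on $V_1$, and has order at most $8$. Lemma~\ref{lm-quad}, applied to $\Qq\subset F\subset K^+$, now produces a quadratic subfield of $K^+$. This contradiction proves the claim.

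The group of $K/F$ is therefore a transitive subgroup of the dihedral group $W_4$ with no element of order $4$. So $K/F$ is biquadratic. Let $\pi'$ be the image of $\pi$ by an involution of $K/F$ sending $\beta$ to $\beta'$. Then
$$
z=(\pi+\pi')(\bar\pi+\bar\pi'),\qquad z'=(\pi+\bar\pi')(\bar\pi+\pi')
$$
are integers of $F$ of size $\ll H^2$. Using $(\pi+\pi')(\pi+\bar\pi')=\pi t$, we find
$$
z+z'=4q+c,\qquad zz'=qt^2.
$$

Suppose $t\neq0$. The characteristic polynomials of $z$ and $z'$ on $F$ satisfy $c_{m-j}(z)=c_m(z)c_j(z')/(qt^2)^j$. So $z$, and then $c$, is determined up to conjugacy by $c_m(z)$ and by the $c_j(z)$, $c_j(z')$ with $j\leq m/2$. This leaves $\ll H^{m^2/2+O(m)}=H^{g^2/8+O(g)}$ choices.

Suppose finally that $t=0$. Then $-\pi$ is a conjugate of $\pi$. The $q^2$-Weil number $\pi^2$ has real subfield $\Qq(\beta^2)=F$, so it has degree $2m$ and belongs to Case~1. Let $\gamma\in\Phi_\pi$ be a $q$-Weil number not conjugate to $\pi$. Then $\gamma^2\in\Phi_{\pi^2}$ is not conjugate to $\pi^2$, so $\pi^2$ is exceptional. By~\eqref{eq-case1} for $(q^2,m)$, there are again $\ll H^{m^2/2+O(m)}$ choices.
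\end{proof}

\section{Exceptional abelian varieties up to isogeny}\label{sec-isog}

We first define the constant of Theorem~\ref{th-main}. Put $r=\lfloor g/2\rfloor$. For an imaginary quadratic field $k$ of discriminant $d_k$, let $U_k$ be the set of $\alpha\in\Oo_k-\{1\}$ such that $\alpha\bar\alpha=q^{g-2r}$, with $\alpha$ prime to $\bar\alpha$ if $p$ splits in $k$. It has at most $12$ elements. We attach a weight $b(\alpha)$ to each of them:
\begin{itemize}
\item if $g$ is odd, $b(\alpha)=1-1/N\mathfrak p$, where $\mathfrak p$ is a prime of $k$ above $p$;
\item if $g$ is even, write $\{x\in\Oo_k\mid x=\alpha\bar x\}=\Zz\eta$; then $b(\alpha)=(1-1/p)/|\eta|$ if $p\nmid|\eta|^2$, and $b(\alpha)=0$ otherwise.
\end{itemize}
Let $\kappa_g$ be the volume of the ball of radius $2$ in $\Rr^{g-1}$. We set
\begin{equation}\label{eq-const}
c_g(q)=\frac{\kappa_g}2\sum_k|d_k|^{-\frac12\lfloor(g-1)/2\rfloor}\sum_{\alpha\in U_k}b(\alpha).
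\end{equation}
For $g\geq7$ the series converges uniformly in $q$. For $g$ even, the term $k=\Qq(i)$, $\alpha=-1$ shows that $c_g(q)\gg1$. For $g$ odd and $q=p^n$, the term
\begin{equation}\label{eq-a0}
k=\Qq(\alpha_0),\qquad\alpha=\alpha_0^n,\qquad\text{where }\alpha_0^2-\alpha_0+p=0,
\end{equation}
shows that $c_g(q)\gg_p1$.

\begin{proof}[Proof of Theorem~\ref{th-main} \emph{(1)}]
Choose $g_0\geq20$ so large that the negligible sets we meet have $o(q^{\delta_g})$ elements. If a simple class has Frobenius of degree less than $2g$, that degree is at most $g$. There are $\ll H^{g^2/8+O(g)}$ such classes. The first assertion now follows from Proposition~\ref{pr-main} and Lemma~\ref{lm-crit}~(3).

Consider a $g$-dimensional class of unitary type. By~\eqref{eq-HT} the number $\alpha$ lies in $U_k$. The characteristic polynomial is $f=P\bar P$, where $P\in\Oo_k[X]$ is monic of degree $g$, has all its roots of modulus $H$, and satisfies
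\begin{equation}\label{eq-sym}
c_{g-j}=\alpha q^{r-j}\bar c_j\qquad(0\leq j\leq r).
\end{equation}
By Lemma~\ref{lm-cm} we may ignore the classes for which $K$ has two imaginary quadratic subfields. Each remaining class comes from exactly two triples, $(k,\alpha,P)$ and $(k,\bar\alpha,\bar P)$. We first fix $k$ and count the polynomials $P$, uniformly in $\alpha\in U_k$.

\smallskip
\emph{Lattice points.} The free parameters in~\eqref{eq-sym} are $c_j\in\Oo_k$ for $1\leq j<g/2$, and $c_r\in\Zz\eta$ if $g$ is even. Choose $\rho$ with $\rho^g=P(0)$. Then $\rho^{-g}P(\rho X)$ is monic and conjugate reciprocal. Such polynomials form a real affine space of dimension $g-1$, with the metric given by the sum of the squared moduli of the coefficients. Those with all roots on the unit circle form a compact semi-algebraic set $\Omega$, of volume $\kappa_g$ by a theorem of Petersen and Sinclair~\cite{PS}. In this metric the coordinate $c_j$, for $j<g/2$, runs over a plane lattice of covolume $|d_k|^{1/2}H^{-2j}$. For $g$ even, the middle coordinate has spacing $|\eta|H^{-r}$. All meshes tend to $0$, so the number of $P$ is asymptotic to
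\begin{equation}\label{eq-vol}
\kappa_g|d_k|^{-\frac12\lfloor(g-1)/2\rfloor}|\eta|^{-1}q^{\delta_g},
\end{equation}
where we put $\eta=1$ for $g$ odd.

Only $o(q^{\delta_g})$ of them have $P=\bar P$. A monic factor of degree $a$ in $\Oo_k[X]$ has $\ll\log q$ possible constant terms, and then $\ll H^{a^2/4}$ possibilities by the same symmetry. So only $o(q^{\delta_g})$ of them are reducible. For the others $f$ is irreducible. If $g$ is odd, its roots $\pi$ are exceptional, since $\alpha$ has degree at most $2$. If $g$ is even and $\alpha\pi$ is conjugate to $\pi$, then $\alpha c_1\in\{c_1,\bar c_1\}$. This again concerns only $o(q^{\delta_g})$ polynomials.

\smallskip
\emph{The condition at $p$.} It remains to impose~\eqref{eq-HT}. Choose $v$ with $v(\alpha)\geq v(\bar\alpha)$. The valuations of the roots of $P$ lie in $[0,1]$ and have sum $r+v(\alpha)$. Here $v(\alpha)$ is $0$ if $g$ is even, $1$ if $g$ is odd and $p$ splits in $k$, and $1/2$ otherwise. In all cases at most $r$ roots are units, and there are exactly $r$ if and only if $v(c_r)=0$.

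Suppose $v(c_r)=0$. In the first two cases all other roots have valuation $1$, so $f$ is ordinary and~\eqref{eq-HT} holds. In the third case the valuations of the roots of $P$ are symmetric under $x\mapsto1-x$, so they lie in $\{0,1/2,1\}$. All local degrees of $K$ at $p$ are even, and~\eqref{eq-HT} holds again. Since $pH^{-r}\to0$, the polynomials with $v(c_r)=0$ are counted by~\eqref{eq-vol} with $b(\alpha)+o(1)$ in place of $|\eta|^{-1}$.

Suppose $v(c_r)>0$ and~\eqref{eq-HT} holds. Every non-zero valuation of a root is at least $1/(2g)$, and every product of $r$ roots contains a non-unit. Hence $v(c_r)\geq1/(2g)$. This leaves $\ll_kq^{\delta_g-1/(2g)}$ polynomials.

\smallskip
\emph{Summation over $k$.} The field $k$ is generated by a coefficient of $P$, so $|d_k|\ll H^{2g}$. For $j<r$, the number of choices of $c_j$ is therefore
$$
\ll H^{2j}\bigl(|d_k|^{-1/2}+H^{-j}\bigr)\ll H^{2j}|d_k|^{-j/(2g)},
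$$
uniformly in $k$. So $k$ contributes $\ll q^{\delta_g}|d_k|^{-r(r-1)/(4g)}$. As $r(r-1)>4g$ for $g\geq20$, we may sum over $k$ by dominated convergence. This gives~\eqref{eq-const}.
\end{proof}

\begin{remark}\label{rm-three}
Let $g=3$, let $p$ be fixed and $q$ a square. Consider the polynomials $h=Y^3+a_1Y^2+a_2HY+a_3H^2$, with $a_i\in\Zz$, whose roots lie in $(-2H,2H)$ and for which $a_1Z^2+a_2Z+a_3$ is an irreducible quadratic modulo $p$. There are $\gg H^3$ of them. If $h$ is reducible, it has a quadratic factor whose roots are $H$ times algebraic integers in $[-2,2]$; this happens $O(H)$ times. Otherwise $X^3h(X+q/X)$ is irreducible and satisfies~\eqref{eq-HT}, with $s=\pm e_i$. Remark~\ref{rm-conv} gives $|\Ex_3(q)|\gg q^{3/2}$, whereas $\delta_3=1$.
\end{remark}

For Theorem~\ref{th-all}~(1) we use a resolvent in the manner of Dietmann~\cite{D}. We need the following case of~\cite[Th. 1]{BH}. Let $R\in\Zz[T,Y]$ be absolutely irreducible, of bounded degree, and monic of degree $d$ in $Y$. Then $R$ has $\ll H^{g/d+\eps}$ integer zeros with $T\ll H^g$ and $Y\ll H^2$, uniformly in its coefficients.

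\begin{proof}[Proof of Theorem~\ref{th-all} \emph{(1)}]
Put $u=g(g-1)/2+1$. Since $|\mathcal{A}_a(q)|\asymp H^{a(a+1)/2}$, there are $\asymp H^u$ non-simple classes. It suffices to prove $|\Ex_g(q)|\ll H^u$, and we may assume that $\pi$ has degree $2g$. By~\eqref{eq-HT} there are $O(1)$ vectors $s$. If $V$ is irreducible, Lemmas~\ref{lm-crit}~(1) and~\ref{lm-count}~(2) give the exponent $g(g+1)/3\leq u$.

Otherwise $G$ fixes a non-scalar symmetric matrix. Replace its diagonal by $0$ and its other entries by their signs. We get a non-zero invariant matrix $Q$ from a finite list, and we fix it. Its non-zero entries define a graph with $c\leq g/2$ components of equal size. Sign changes turn $Q$ into $2^{g-c}$ distinct matrices, and if $c>1$ permutations give at least three partitions into components. So the orbit of $Q$ under $W_{2g}$ has $d>g$ elements. With $\theta_i=\pi_i-\bar\pi_i$, the number $y=\sum Q_{ij}\theta_i\theta_j$ is a rational integer $\ll H^2$.

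Write the minimal polynomial of $\beta$ as $h=h_0+\lambda Y+T$, where $Y^2$ divides $h_0$. Fix $h_0$; there are $\ll H^{(g-1)(g-2)/2}$ choices. As $\lambda\to\infty$, the $g-1$ critical values of $h_0+\lambda Y$ are asymptotic to distinct non-zero multiples of $\lambda^{g/(g-1)}$, and its values at $\pm2H$ to $\pm2H\lambda$. These $g+1$ values are therefore distinct, except at the roots of a non-zero polynomial in $\lambda$ of bounded degree. The excluded $\lambda$ contribute $\ll H^{(g-1)(g-2)/2+g}=H^u$ in total.

For any other $\lambda$, regard $T$ as a variable. The group of $h$ over $\Cc(T)$ is transitive and generated by transpositions, so it is the symmetric group. The group of $X^gh(X+q/X)$ also contains a single sign change, so it is $W_{2g}$. The $\theta_i\theta_j$ with $i<j$ belong to distinct characters of the group of sign changes. Hence $y$ has degree $d$ over $\Cc(T)$, and its minimal polynomial lies in $\Zz[T,Y]$. By the bound quoted above, $T$ takes $\ll H^{g/d+\eps}\ll H$ values. There are $\ll H^{u-1}$ pairs $(h_0,\lambda)$, which finishes the proof.
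\end{proof}

\section{Exceptional abelian varieties up to isomorphism}

Let $\pi$ be the Frobenius of a simple ordinary variety of dimension $g$; it has degree $2g$. Let $N(\pi)$ be the number of elements of $A_g(q)$ in its isogeny class, and $h$ the minimal polynomial of $\beta$. With $\beta_i=\pi_i+\bar\pi_i$, put
$$
\Delta=\prod_{i<j}(\beta_i-\beta_j)^2\prod_i(4q-\beta_i^2).
$$
This is a positive integer $\ll q^{g(g+1)/2}$. The next proof follows the interpretation of $N(\pi)$ by local densities in~\cite{AAGG}.

\begin{lemma}\label{lm-mass}
We have $N(\pi)\ll q^{g(g+1)/4+\eps}$.
\end{lemma}

\begin{proof}
Let $T$ be the $\Qq$-torus defined by $x\bar x=1$ in $K$. Its Tamagawa number is $2$. Let $L(z,\chi)=\prod_\ell L_\ell(z,\chi)$ be the $L$-function of the quadratic character of $K/K^+$. The form $\bigwedge dt_i/t_i$ on $T_{\bar\Qq}=\mathbf G_m^g$ is Galois invariant up to sign. It defines Haar measures at all places, and their product with the usual convergence factors is the Tamagawa measure. The volume of $T(\Rr)$ depends only on $g$.

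Put two principally polarized varieties of the isogeny class in the same genus if their polarized $\ell$-divisible groups are isomorphic over $\Fp_q$ for every $\ell$, including $p$. A quasi-isogeny between them multiplies the polarization by a totally positive $a\in K^+$. By Tate's theorems $a$ is everywhere a local norm from $K$. By Hasse's norm theorem we can arrange that $a=1$. So a genus injects into $T(\Qq)\backslash T(\mathbf A_f)/\prod J_\ell$, where $J_\ell$ is the automorphism group of the polarized $\ell$-divisible group. As $K$ has $O(1)$ roots of unity, summing over genera gives
\begin{equation}\label{eq-mass}
N(\pi)\ll L(1,\chi)\prod_\ell\frac{m_\ell}{L_\ell(1,\chi)},\qquad m_\ell=\sum\frac1{\vol J_\ell},
\end{equation}
the sum being over local isomorphism classes. If $\ell\nmid2p\Delta$, then $f$ is separable modulo $\ell$. There is then one class, and the factor at $\ell$ is $1$.

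For the other primes we use the characteristic polynomial maps
$$
GSp_{2g}\to\mathbf A^g\times\mathbf G_m,\qquad GL_g\to\mathbf A^{g-1}\times\mathbf G_m,
$$
the first of which records $h$ and the multiplier. Over $\Qq$ they are flat, with normal fibres having rational singularities~\cite{S,He}. By~\cite[Th. A]{CGH}, such a map pushes the canonical measure on $\Zz_\ell$-points to a measure with continuous density, bounded independently of $\ell$.

For $\ell\neq p$, the local classes are $Sp_{2g}(\Zz_\ell)$-orbits in the fibre of the first map above $(h,q)$. The Jacobian of the coefficients of $h$ with respect to the $\log\pi_i$ has square $\pm\Delta$. So Weyl's integration formula shows that an orbit contributes $|\Delta|_\ell^{1/2}\vol Sp_{2g}(\Zz_\ell)/\vol J_\ell$ to the density. Hence $m_\ell\ll|\Delta|_\ell^{-1/2}$.

A principally polarized ordinary $p$-divisible group, with its automorphisms, is determined by its \'etale part. So the classes at $p$ are $GL_g(\Zz_p)$-orbits of matrices whose eigenvalues are the unit roots of $f$, say $\pi_1,\ldots,\pi_g$. We have $|\Delta|_p=|\prod_{i<j}(\pi_i-\pi_j)^2|_p$, and the second map gives $m_p\ll|\Delta|_p^{-1/2}$ in the same way.

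The product in~\eqref{eq-mass} is thus at most $\Delta^{1/2}$ times a bounded factor for each prime dividing $2p\Delta$. We conclude with the standard bound $L(1,\chi)\ll q^\eps$, valid because $K$ has discriminant at most a fixed power of $q$.
\end{proof}

For the lower bound we use a theorem of Howe~\cite[Th. 1.3]{H}: if $q\to\infty$, if $\Delta\gg q^{g(g+1)/2}$, and if the norm map from the Picard group of $\Zz[\pi,\bar\pi]$ to the narrow Picard group of $\Zz[\beta]$ is onto, then the isogeny class contains $q^{g(g+1)/4+o(1)}$ principally polarized varieties with endomorphism ring $\Zz[\pi,\bar\pi]$.

\begin{proof}[Proof of Theorem~\ref{th-main} \emph{(2)}]
The upper bound follows from part (1) and Lemma~\ref{lm-mass}.

If $g$ is even, take $\ell\in\{3,7\}$ different from $p$, with $k=\Qq(\sqrt{-\ell})$ and $\alpha=-1$. If $g$ is odd and $p$ is fixed, take $k$ and $\alpha$ as in~\eqref{eq-a0}, and any prime $\ell\mid d_k$. In both cases $\ell\nmid2p$ is ramified in $k$; let $\mathfrak l$ be the prime above it. Among the polynomials $P$ of Section~\ref{sec-isog} with $v(c_r)=0$, keep those with
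$$
P\equiv(X^2-q)(X^2+q)^{r-1}\quad\text{or}\quad P\equiv(X-\alpha)(X^2+q)^r\pmod{\mathfrak l},
$$
according as $g$ is even or odd. This is compatible with~\eqref{eq-sym}, since conjugation is trivial modulo $\mathfrak l$. We obtain $\gg q^{\delta_g}$ ordinary classes in $\Ex_g(q)$, equidistributed in $\Omega$. The ratio $\Delta/q^{g(g+1)/2}$ is a continuous function of the point of $\Omega$ and of the phase $\rho/H$. For each phase it vanishes only on a set of measure zero. By compactness, $\gg q^{\delta_g}$ of our classes have $\Delta\gg q^{g(g+1)/2}$.

Modulo $\mathfrak l$, the polynomial $h$ is $(Y^2-4q)Y^{g-2}$ or $(Y-2\alpha)Y^{g-1}$, so it has a simple irreducible factor. This gives a prime of $K^+$, unramified over $\ell$, at which $\Zz[\beta]$ is maximal. That prime ramifies in $K=K^+k$. By class field theory, the cokernel of the norm map on Picard groups is the quotient of $\mathrm{Gal}(K/K^+)$ by the images of the local units of $\Zz[\beta]$. It is therefore trivial, and Howe's theorem gives the lower bound.
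\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all} \emph{(2)}]
Chai and Oort~\cite{CO} proved that a non-supersingular Newton stratum is geometrically irreducible, with any symplectic level structure prime to $p$. Consider the stratum of $\xi$ in the rigidified moduli scheme of~\cite[11.3]{KS}, which is a torsor under a general linear group over the moduli stack. It is geometrically irreducible, and its geometric monodromy modulo $N$ is $Sp_{2g}(\Zz/N\Zz)$ for all $N$ prime to $p$.

Under this hypothesis, Chavdarov's theorem~\cite[Th. 2.1]{C}, applied to a smooth dense open subset as in~\cite[\S3]{K2}, shows that Frobenius has irreducible characteristic polynomial with group $W_{2g}$ at a proportion $1-o(1)$ of the $\Fp_{q^n}$-points. Automorphism groups of principally polarized varieties have order bounded in terms of $g$, so the same holds in $A_\xi(q^n)$.

For such a variety $s\neq0$, so $Gs$ spans $V$. The three largest $|s_i|$ are $1-2\lambda_1$, $1-2\lambda_2$ and $1-2\lambda_3$. By Lemma~\ref{lm-crit}~(2) and Remark~\ref{rm-conv}, its Frobenius is exceptional exactly when $\lambda_1+\lambda_2+\lambda_3\geq1$.
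\end{proof}

\end{document}
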